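# Near-optimal Algebraic Geometry codes in the sum-rank metric over every finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearized Algebraic Geometry codes are known to exceed the sum-rank Gilbert–Varshamov bound over large non-prime fields. At low rates, however, even the order of magnitude of the optimal rate was unknown. We prove new upper and lower bounds that determine the optimal asymptotic rate of codes with $r\times r$ blocks over any $\mathbb F_q$ within a factor $O(1+\log_q r)$, outside an exponentially small range of relative distances. When $r\le q$, or when the relative distance $1-\eta$ satisfies $\eta\le r^{-2}$, the factor is constant and the optimal rate has order $\eta/(1+\log_q(1/\eta))$. Thus the Singleton and Gilbert–Varshamov bounds both miss the truth by unbounded factors over every finite field, including $\mathbb F_2$.

## I. Introduction

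Finding the largest rate of long codes with a given relative distance is a central problem of coding theory. For binary codes in the Hamming metric with relative distance $\frac12-\epsilon$, this rate lies between constant multiples of $\epsilon^2$ and $\epsilon^2\log(1/\epsilon)$ [13]. The Gilbert–Varshamov (GV) bound is therefore nearly correct at low rates. Over sufficiently large square fields, Algebraic Geometry (AG) codes exceed it [17].

We study this problem for the sum-rank metric, which arises in multishot network coding [14]. Write $M_r(\mathbb F_q)$ for the space of $r\times r$ matrices over $\mathbb F_q$. We assume $r\ge2$ throughout.

**Definition 1.** The *sum-rank weight* of $c=(c_1,\dots,c_s)\in M_r(\mathbb F_q)^s$ is $\sum_i\operatorname{rk}(c_i)$. Its *nullity* is $\nu(c)=\sum_i\dim\ker(c_i)$. A *code* is a subset $\mathcal C\subseteq M_r(\mathbb F_q)^s$ with at least two elements. Its minimum distance $d$ is the least weight of a difference of distinct codewords, so that
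$$sr-d=\max\{\nu(c-c'):c,c'\in\mathcal C,\ c\ne c'\}.$$
Its *rate* is $\log_q|\mathcal C|/(sr^2)$ and its *relative distance* is $d/(sr)$.

**Definition 2.** For $0<\delta<1$, let $\alpha_{q,r}(\delta)$ be the upper limit, as $s\to\infty$, of the largest rate of a code in $M_r(\mathbb F_q)^s$ with relative distance at least $\delta$. Define $\alpha^{\rm lin}_{q,r}(\delta)$ in the same way using $\mathbb F_q$-linear codes. We always write $\eta=1-\delta$.

The Singleton bound gives $\alpha_{q,r}(\delta)\le\eta$. Linearized Reed–Solomon codes attain its finite form, but have at most $q-1$ blocks [12]. Byrne, Gluesing-Luerssen and Ravagnani [7] proved further asymptotic upper bounds, including a Plotkin bound which gives $\alpha_{q,r}(\delta)=0$ for $\eta<q^{-r}$. Later upper bounds can be found in [1], [11]. To our knowledge, no bound of smaller order than $\eta$ was known when $\eta q^r$ is large.

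In the other direction, the GV bound tends to $\eta^2$ as $r\to\infty$ [15]. Berardini and Caruso [5] introduced linearized AG codes and exceeded this bound for large square $q$. Beelen, Berardini, Gruica and Montanucci [4], whose work is our starting point, obtained the rate $\eta-1/(\sqrt q-1)$ for square $q$, and an analogous rate for the other non-prime $q$. They note that their estimates do not improve on the GV bound over prime fields. Their bounds are also empty when $\eta\le1/(\sqrt q-1)$.

Constructions from Hamming-metric codes work over all fields [8], [10], and those of [10] exceed the GV-like bound of [15] for some small block sizes. Nevertheless, for $\eta\le1/(\sqrt q-1)$, every earlier lower bound known to us is at most $\eta^2+4\eta/r$ (see Section II-C). For fixed $q$ and $\eta\le1/r$, this leaves a gap of order $r$.

In this paper we close most of this gap. Our main result, Theorem V.4, states that for $0<\varepsilon<1$ and $q^{-(1-\varepsilon)r}\le\eta<1$,
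$$
\frac{\varepsilon^2}{2304}\cdot\frac{\eta}{1+\log_q(1/\eta)}
\ \le\ \alpha^{\rm lin}_{q,r}(\delta)\ \le\ \alpha_{q,r}(\delta)\ \le\
\frac{\eta}{\max\{1,\log_q(1/(r\eta))\}}. \tag{1}
$$
For fixed $\varepsilon$, the two sides differ by a factor $O(1+\log_q r)$. They differ by a constant factor if $\eta\le r^{-2}$ or $r\le q$. We also prove the following.

- For suitable parameters, linearized AG codes are within a factor $2+o(1)$ of the best possible codes, linear or not, while the GV bound is smaller by an unbounded factor (Corollary V.5).
- For every $q$ and large blocks, the optimal rate is $\eta^{1+o(1)}$ as $\eta\to0$, whereas the GV bound is $\eta^2$ (Corollary V.2).
- For every $q$ and large blocks, linear codes exceed the GV bound at each $\delta\in[0.94,1)$. Over large fields, including prime fields, they do so outside a set of $\delta$ of measure $O(1/q)$ (Corollary V.3).

Section II collects the required facts on linearized AG codes, towers and random codes. Section III proves the upper bounds. Section IV transfers codes from extension fields to $\mathbb F_q$, and obtains some codes of exactly optimal distance. Section V contains the asymptotic results, and Section VI describes what remains open.

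## II. Preliminaries

For a function field $K$ with full constant field $\mathbb F_Q$, we write $g(K)$ for its genus and $N(K)$ for its number of rational places.

### A. Linearized AG codes

We use the construction of Berardini and Caruso [5], expressed through maximal orders. The parameters below are those of [4, Thm. V.5], which has an additional coprimality hypothesis. We include the proof for completeness.

**Lemma II.1.** Let $K/\mathbb F_Q$ have genus $g$ and at least $s+2$ rational places. Let $n\ge1$ and $0\le u<s$ be integers. There is an $\mathbb F_Q$-subspace of $M_n(\mathbb F_Q)^s$ of dimension at least $n^2(u-g)$ whose nonzero words have nullity at most $nu$.

*Proof.* Choose distinct rational places $\mathfrak p_0,\mathfrak p_1,\dots,\mathfrak p_s,\mathfrak p_\infty$. By the classification of central simple algebras over global fields [16, §32], there is a central division $K$-algebra $D$ of dimension $n^2$ with invariant $1/n$ at $\mathfrak p_0$, invariant $-1/n$ at $\mathfrak p_\infty$, and invariant zero elsewhere. Let $\mathcal D$ be a sheaf of maximal orders in $D$ on the curve of $K$. It is locally free of rank $n^2$.

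The reduced trace gives an injection $\mathcal D\to\mathcal D^\vee$. Its cokernel has length $n(n-1)$ at each of the two ramified places and vanishes elsewhere [16, §§14, 25]. Hence $\deg\mathcal D=-n(n-1)$. By Riemann–Roch,
$$\dim H^0(\mathcal D(u\mathfrak p_\infty))\ge n^2u-n(n-1)+n^2(1-g)\ge n^2(u-g).$$

For $1\le i\le s$, identify the completion of $\mathcal D$ at $\mathfrak p_i$ with $M_n(\mathbb F_Q[[t]])$. Reduction modulo $t$ assigns to each section $f$ a matrix $f(\mathfrak p_i)$. If $f\ne0$, its reduced norm is a nonzero element of $L(nu\mathfrak p_\infty)$. At $\mathfrak p_i$ this norm is the determinant, so the Smith normal form gives
$$\sum_{i=1}^s\dim\ker f(\mathfrak p_i)\le\sum_{i=1}^s v_{\mathfrak p_i}(\operatorname{Nrd}f)\le nu<ns.$$
Thus $f\mapsto(f(\mathfrak p_i))_{i=1}^s$ is injective, and its image has the required properties. ∎

### B. Function fields with many rational places

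For square $Q$, the tower of [9] satisfies $g(K)\to\infty$ and $N(K)/g(K)\to\sqrt Q-1$.

We will also combine codes of the same length over two different fields. For this we need suitable function fields for every large length. We use the following result [3, Thm. 1]. If $\ell$ is a power of a prime $p$ and $j,k$ are coprime positive integers, there is a tower $(F_i)$ over $\mathbb F_{\ell^{j+k}}$ such that $F_i/F_1$ is Galois and $F_i/F_2$ is a $p$-extension for $i\ge2$, and
$$\lim_{i\to\infty}\frac{N(F_i)}{g(F_i)}\ge2\left(\frac1{\ell^j-1}+\frac1{\ell^k-1}\right)^{-1}.$$

**Lemma II.2.** Let $Q=p^m$ with $p$ prime and $m\ge2$, and put $\lambda=p^{\lfloor m/2\rfloor}-1$. For every sufficiently large $s$ there is a function field $K/\mathbb F_Q$ with
$$N(K)\ge s+2,\qquad g(K)\le1+p(s+1)/\lambda.$$

*Proof.* Take $(\ell,j,k)=(p^{m/2},1,1)$ for even $m$, and $(p,\frac{m-1}2,\frac{m+1}2)$ for odd $m$. The resulting tower has limit at least $\lambda$. For $i\ge2$, the extension $F_{i+1}/F_i$ is Galois with a $p$-group as Galois group. After inserting intermediate fields and discarding initial terms, we obtain a tower $(K_i)$ with separable steps of degree $p$ and $g(K_1)\ge2$.

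We have $N(K_{i+1})\le pN(K_i)$. By Riemann–Hurwitz, $g(K_{i+1})-1\ge p(g(K_i)-1)$. The ratio $N(K_i)/(g(K_i)-1)$ is therefore non-increasing, and so is always at least $\lambda$.

Given $s\ge N(K_1)$, take the first $i$ with $N(K_i)\ge s+2$. Then $N(K_i)\le p(s+1)$, which gives the bound on the genus. ∎

### C. The Gilbert–Varshamov bound

The formula in [15] uses estimates for the volume of a ball. We compare our codes with the exact GV bound, and we allow nonuniform random blocks as well.

Let $A,B$ be independent random matrices with a common distribution $P$ on $M_r(\mathbb F_q)$. Set
$$Z_P(t)=\mathbb E\,q^{t\dim\ker(A-B)},\qquad
G_{q,r}(\delta)=\frac1{r^2}\sup_P\,\sup_{t\ge0}\big(tr\eta-\log_qZ_P(t)\big).$$
By Cramér's theorem, the inner supremum is the exponent of the probability that two random words have relative distance at most $\delta$. Thus $G_{q,r}$ is the rate guaranteed by random selection and expurgation with the best distribution $P$. The uniform distribution gives the usual GV bound.

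**Proposition II.3.** We have $G_{q,r}(\delta)\le\eta^2+4\eta/r$.

*Proof.* Put $x=r\eta$. We show that $tx-\log_qZ_P(t)\le x^2+4x$. The function $Z_P$ is non-decreasing and at least $1$, which settles $t\le4$.

Let $2\le j\le r$. Then $Z_P(2j)$ is the expected number of $r\times2j$ matrices $X$ with $AX=BX$. If $X$ has rank $j$, then $AX$ takes at most $q^{rj}$ values, so $\Pr(AX=BX)\ge q^{-rj}$. The number of such $X$ is
$$\binom{2j}{j}_q\prod_{i=0}^{j-1}(q^r-q^i)\ge\tfrac14q^{j^2+rj}.$$
Hence $\log_qZ_P(2j)\ge j^2-2$. For $2j\le t\le2j+2$ we obtain
$$tx-\log_qZ_P(t)\le(2j+2)x-j^2+2=x^2+4x-(x-j+1)^2-(2j-3),$$
as required.

Finally, $Z_P(t)\ge q^{tr}\Pr(A=B)\ge q^{tr-r^2}$. For $t\ge2r$ this gives $tx-\log_qZ_P(t)\le2rx-r^2\le x^2$. ∎

**Remark II.4.** The concatenation bounds of [10] have a similar ceiling. If the outer and inner relative distances have product $\delta$, both are at least $\delta$. By the Singleton bounds, the product of the rates is asymptotically at most $\eta(\eta+1/r)$. The multilevel bound of [8] is likewise a sum of at most $r\eta+1$ terms, each at most $\eta/r$.

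## III. Upper bounds on the parameters of sum-rank metric codes

### A. Finite length

The Singleton bound comes from forcing two codewords to agree on a fixed set of vectors. We instead count all ways of choosing one vector in each of several blocks.

Counting collisions by Cauchy–Schwarz is Plotkin's method, also used for the total-distance bound of [7]. For $a=1$, our count corresponds to the count of points on linear sets that limits the length of two-dimensional codes attaining the Singleton bound; compare [2]. The asymptotic gain comes from letting $a$ grow linearly with $s$.

**Theorem III.1.** Let $\mathcal C\subseteq M_r(\mathbb F_q)^s$ have minimum distance $sr-w$. Let $a,b\ge0$ be integers with $a+b\le s$. If $|\mathcal C|\ge Mq^{r^2b+ra}$ for a real number $M>1$, then
$$q^{w-rb}\ge\left(1-\frac1M\right)\binom{s-b}{a}(1-q^{-r})^a.$$

*Proof.* At least $Mq^{ra}>1$ codewords agree in their last $b$ blocks. Keep these words and delete those blocks. The nullity of each difference decreases by $rb$, so it suffices to treat $b=0$.

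A *test* consists of a set $S\subseteq\{1,\dots,s\}$ of size $a$ and a nonzero vector $v_i\in\mathbb F_q^r$ for each $i\in S$. There are $\binom sa(q^r-1)^a$ tests. An ordered pair $(c,c')$ of distinct codewords *passes* the test if $c_iv_i=c_i'v_i$ for all $i\in S$.

For a fixed test, the map $c\mapsto(c_iv_i)_{i\in S}$ takes at most $q^{ra}$ values. By Cauchy–Schwarz, the number of pairs passing it is at least
$$|\mathcal C|^2q^{-ra}-|\mathcal C|\ge(1-1/M)|\mathcal C|^2q^{-ra}.$$

For a fixed pair, put $\nu_i=\dim\ker(c_i-c_i')$. The number of tests it passes is
$$\sum_{|S|=a}\prod_{i\in S}(q^{\nu_i}-1)\le\prod_{i=1}^s\big(1+(q^{\nu_i}-1)\big)=q^{\nu(c-c')}\le q^w.$$
There are fewer than $|\mathcal C|^2$ pairs. Comparing the two counts proves the theorem. ∎

### B. Asymptotic form

**Theorem III.2.** Put $\alpha=\alpha_{q,r}(\delta)$.

1. We have $\alpha\le\eta/\max\{1,\log_q(1/(r\eta))\}$.
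2. If $\alpha\ge1/(qr)$, then $\displaystyle\alpha\le1-\delta-\frac\delta r\log_q\left(1+\frac{1-q^{-r}}q\right)$.

*Proof.* We may assume $\alpha>0$. For $0\le\theta\le1$, let
$$\psi(\theta)=-\theta\log_q\theta-(1-\theta)\log_q(1-\theta)+\theta\log_q(1-q^{-r}).$$
We claim that, for $0\le\beta<1$,
$$\beta+(1-\beta)\frac\theta r\le\alpha\quad\Longrightarrow\quad\beta+(1-\beta)\frac{\psi(\theta)}r\le\eta. \tag{2}$$
Suppose first that the inequality on the left is strict. Take codes of relative distance at least $\delta$, with $s\to\infty$ and rates tending to $\alpha$. For large $s$, Theorem III.1 applies with $b=\lfloor\beta s\rfloor$, $a=\lfloor\theta(s-b)\rfloor$ and $M=2$. Since $w\le\eta sr$, Stirling's formula gives the conclusion. The case of equality follows by continuity.

For part 1, the Singleton bound $\alpha\le\eta$ suffices unless $r\eta<1/q$. In that case take $\beta=0$ and $\theta=r\alpha\le r\eta<1/2$. We have
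$$-(1-\theta)\ln(1-\theta)\ge\theta/2,\qquad\ln(1-q^{-r})\ge\ln(3/4)>-1/2.$$
Thus (2) gives
$$r\eta\ge\psi(\theta)\ge\theta\log_q(1/\theta)\ge r\alpha\log_q(1/(r\eta)).$$

For part 2, put $x=(1-q^{-r})/q$ and $\theta=x/(1+x)$. Then $\psi(\theta)-\theta=\log_q(1+x)$ and $\theta/r<\alpha$. Choose $\beta\in[0,\alpha]$ with $\beta+(1-\beta)\theta/r=\alpha$. By (2),
$$\eta-\alpha\ge\frac{1-\beta}r\log_q(1+x).$$
Since $1-\beta\ge1-\alpha\ge\delta$, the result follows. ∎

**Remark III.3.** The codes of [4] are linear over $\mathbb F_{q^r}$, so one might hope to replace their loss $1/(\sqrt q-1)$ by $1/(q^{r/2}-1)$. Part 2 rules this out for large $r$. At any fixed $q$ and $\delta$, the loss is at least a positive constant times $1/r$.

## IV. Constructions using extension fields

### A. Restriction of scalars

Let $Q=q^e$. A choice of basis identifies $\mathbb F_Q^n$ with $\mathbb F_q^{en}$ and gives the standard embedding
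$$M_n(\mathbb F_Q)\hookrightarrow M_{en}(\mathbb F_q). \tag{3}$$
It multiplies ranks and nullities by $e$. Applied to each block of a code, it preserves the relative distance and divides the rate by $e$. In exchange, the loss caused by the genus decreases exponentially with $e$.

Theorem III.1 shows that the factor $e$ can be unavoidable. Already in genus zero it proves that the resulting codes are exactly optimal.

**Proposition IV.1.** For each $k\ge2$ there is a $q_0(k)$ with the following property. Let $q\ge q_0(k)$, let $e$ divide $r$, and let $s=q^e-1$. The largest minimum distance of a code in $M_r(\mathbb F_q)^s$ with $q^{rk}$ words is exactly $sr-e(k-1)$.

*Proof.* Put $n=r/e$, and take $q_0(k)>k$. A linearized Reed–Solomon code in $M_n(\mathbb F_Q)^{Q-1}$ has $Q^{nk}=q^{rk}$ words, and its nonzero words have nullity at most $k-1$ [12]. Applying (3) gives distance at least $sr-e(k-1)$.

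Conversely, let a code of this size have distance $sr-w$. Theorem III.1 with $a=k-1$, $b=0$ and $M=q^r$ gives
$$q^w\ge(1-q^{-r})^k\binom{q^e-1}{k-1}=(1-o(1))\frac{q^{e(k-1)}}{(k-1)!}$$
as $q\to\infty$, uniformly in $e$ and $r$. For large $q$ this forces $w>e(k-1)-1$. ∎

### B. Some technical lemmas

The first lemma lets us add semilinear terms to (3). Let $\sigma$ raise every entry of a vector or matrix to the $q$-th power.

**Lemma IV.2.** Let $0\le j<e$ and $B_0,\dots,B_j\in M_n(\mathbb F_Q)$. The map $\varphi=\sum_{l=0}^jB_l\sigma^l$ on $\mathbb F_Q^n$ satisfies
$$\operatorname{rk}_{\mathbb F_q}\varphi\ge(e-j)\operatorname{rk}_{\mathbb F_Q}B_j.$$

*Proof.* Use the isomorphism
$$\mathbb F_Q\otimes_{\mathbb F_q}\mathbb F_Q^n\to(\mathbb F_Q^n)^e,\qquad z\otimes v\mapsto(z\sigma^av)_{0\le a<e}.$$
It turns $1\otimes\varphi$ into a block matrix with $\sigma^a(B_l)$ in position $(a,\,a+l\bmod e)$ and zeros elsewhere. The submatrix on block rows $0,\dots,e-j-1$ and block columns $j,\dots,e-1$ is block lower triangular. Each of its $e-j$ diagonal blocks is a Frobenius conjugate of $B_j$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. ∎

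The next two lemmas deal with block sizes that have no suitable divisor $e$, such as prime $r$. Padding with zeros is not enough when $r\eta<1$, since it makes every block singular.

**Lemma IV.3.** Let $E\ge1$ and $r\ge8E$ be integers. There is a decomposition $r=r_1+r_2$ in which each $r_j$ is at least $r/4$ and has a divisor in $[E,9E]$.

*Proof.* Let $t\ge1$ satisfy $t(t+1)\le r/2$. By the Chinese remainder theorem, there is an integer $r_1\in[r/4,3r/4]$ such that $t\mid r_1$ and $t+1\mid r_2$, where $r_2=r-r_1$.

If $E(E+1)\le r/2$, take $t=E$ and use the divisors $E$ and $E+1$.

Otherwise $r<4E^2$. Put $y=r/(4E)\ge2$ and $t=\lfloor y\rfloor-1$. Then $y/3\le t<t+1\le y$, and $t(t+1)\le y^2\le r/4$. The divisors $r_1/t$ and $r_2/(t+1)$ lie between $r/(4y)=E$ and $9r/(4y)=9E$. ∎

**Lemma IV.4.** Let $e\ge7+2\log_q(1/\eta)$ be an integer, and let $\rho$ be a positive multiple of $e$. For every sufficiently large $s$ there is an $\mathbb F_q$-linear code in $M_\rho(\mathbb F_q)^s$ with relative distance at least $1-\eta$ and dimension at least
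$$(\eta/2-o(1))\,s\rho^2/e.$$

*Proof.* Apply Lemma II.2 to $Q=q^e$. Since $Q\ge4p$, we have $\lambda\ge\sqrt{Q/p}-1\ge\frac12\sqrt{Q/p}$. Therefore
$$p/\lambda\le2q^{(3-e)/2}\le2q^{-2}\eta\le\eta/2.$$
We obtain a function field with at least $s+2$ rational places and genus at most $\eta s/2+2$. Apply Lemma II.1 with $n=\rho/e$ and $u=\lfloor\eta s\rfloor$, and then apply (3). The $\mathbb F_q$-dimension is at least $en^2(u-g)$, and $en^2=\rho^2/e$. ∎

## V. Asymptotic results

### A. Improvements on the Gilbert–Varshamov bound

The following theorem uses generalized concatenation [6]. For $e=r$ its components are Hamming-metric codes, and it is the construction of Chen [8]. Using linearized AG components allows $e$ to be chosen independently of the size of $r$.

**Theorem V.1.** Let $e$ be a positive even integer. Put $\gamma_e=1/(q^{e/2}-1)$ and
$$T_e(\delta)=\frac1e\sum_{i=1}^e\max\left\{0,\ 1-\gamma_e-\frac{e\delta}i\right\}\ \ge\ \frac{\eta-\gamma_e}e.$$
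If $e$ divides $r$, then $\alpha^{\rm lin}_{q,r}(\delta)\ge T_e(\delta)$. Moreover,
$$\liminf_{r\to\infty}\alpha^{\rm lin}_{q,r}(\delta)\ge T_e(\delta),$$
where $r$ runs through all integers.

*Proof.* Let $r=en$ and $Q=q^e$. Let $K$ run through the tower of [9] over $\mathbb F_Q$, and put $s=N(K)-2$. Then $g(K)/s\to\gamma_e$.

For $0\le j<e$, put $\eta_j=1-e\delta/(e-j)$. If $\eta_j>\gamma_e$, let $\mathcal C_j$ be the subspace from Lemma II.1 with $u=\lfloor\eta_js\rfloor$. Otherwise let $\mathcal C_j=0$. Every nonzero word of $\mathcal C_j$ has weight at least
$$ns(1-\eta_j)=\frac{\delta sr}{e-j}.$$

Consider the $\mathbb F_q$-linear map
$$\bigoplus_{j=0}^{e-1}\mathcal C_j\to M_r(\mathbb F_q)^s,\qquad(c^{(j)})_j\mapsto\Big(\sum_jc_i^{(j)}\sigma^j\Big)_{i=1}^s.$$
For a nonzero input, take the largest $j$ with $c^{(j)}\ne0$ and apply Lemma IV.2 in each block. The image has weight at least $\delta sr$. In particular the map is injective. Its image has dimension at least
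$$en^2s\Big(\sum_j\max\{0,\eta_j-\gamma_e\}-o(1)\Big).$$
Dividing by $sr^2$ proves the first assertion.

For general $r$, put $r'=e\lfloor r/e\rfloor$. Padding with zero rows and columns gives, for large $r$,
$$\alpha^{\rm lin}_{q,r}(\delta)\ge(r'/r)^2\,T_e(\delta r/r').$$
The second assertion follows from the continuity of $T_e$. ∎

The explicit codes of [4, Thm. VI.7] over $\mathbb F_Q$ have the same asymptotic parameters as the $\mathcal C_j$ and may be used in their place.

**Corollary V.2.** Fix any prime power $q$. As $\eta\to0$,
$$\left(\frac12-o(1)\right)\frac\eta{\log_q(1/\eta)}\le\liminf_{r\to\infty}\alpha^{\rm lin}_{q,r}(\delta)\le\limsup_{r\to\infty}\alpha_{q,r}(\delta)\le\eta.$$
By contrast, $\limsup_{r\to\infty}G_{q,r}(\delta)\le\eta^2$.

*Proof.* In Theorem V.1, take the least even $e$ with $q^{e/2}\ge\eta^{-1}\ln(1/\eta)$. Then $\gamma_e=o(\eta)$ and $e=(2+o(1))\log_q(1/\eta)$. The upper bounds are the Singleton bound and Proposition II.3. ∎

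**Corollary V.3.** In each of the following cases, $\liminf_{r\to\infty}\alpha^{\rm lin}_{q,r}(\delta)>\eta^2$. In particular, $\alpha^{\rm lin}_{q,r}(\delta)>G_{q,r}(\delta)$ for all sufficiently large $r$.

1. The prime power $q$ is arbitrary and $0.94\le\delta<1$.
2. $\eta(1-2\eta)>1/(q-1)$. This holds on a nonempty interval for every $q\ge11$.
3. $\delta(1-2\delta)>2/(q-1)$. This holds on a nonempty interval for every $q\ge19$.

*Proof.* For case 1, we need an even $e$ with $e\eta^2+\gamma_e<\eta$. If $0.03\le\eta\le0.06$, take $e=12$. The convex function $12\eta^2-\eta+1/63$ is negative at both endpoints, and $\gamma_{12}\le1/63$.

If $\eta<0.03$, take the largest even $e$ with $2e\eta\le1$. Then $e\ge16$ and $\eta>1/(2e+4)$. Hence $e\eta^2\le\eta/2$ and
$$\gamma_e\le\frac1{2^{e/2}-1}\le\frac1{4e+8}<\frac\eta2.$$

Cases 2 and 3 follow respectively from
$$T_2(\delta)\ge\frac12\left(\eta-\frac1{q-1}\right),\qquad T_2(\delta)\ge1-\frac32\delta-\frac1{q-1}.$$
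The comparison with $G_{q,r}$ follows from Proposition II.3. ∎

Cases 2 and 3 cover all $\delta$ outside $O(1/q)$-neighbourhoods of $0$, $1/2$ and $1$. For a binary example, take $r=1000$ and $\delta=0.99$. Theorem V.1 with $e=20$ gives rate at least $4.5\cdot10^{-4}$, whereas $G_{2,1000}(0.99)\le1.4\cdot10^{-4}$.

### B. The order of magnitude of the optimal rate

We now prove the main result, which makes no assumption on the divisors of $r$.

**Theorem V.4.** Let $q$ be a prime power, let $r\ge2$ and $0<\varepsilon<1$, and suppose that $q^{-(1-\varepsilon)r}\le\eta<1$. Then (1) holds. The ratio of its two outer terms is at most $2304\,\varepsilon^{-2}(2+\log_qr)$. If $\eta\le r^{-2}$ or $r\le q$, then
$$\alpha_{q,r}(\delta)=\Theta_\varepsilon\left(\frac\eta{1+\log_q(1/\eta)}\right),$$
with constants independent of $q$, $r$ and $\eta$, and the same holds for linear codes.

*Proof.* The upper bound in (1) is Theorem III.2. For the lower bound, put
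$$L=\log_q(1/\eta),\qquad E=\lceil7+2L\rceil\le8(1+L).$$

*Case 1: $r\ge8E$.* By Lemma IV.3, write $r=r_1+r_2$, where $r_j\ge r/4$ has a divisor $e_j\in[E,9E]$. For every large $s$, Lemma IV.4 gives linear codes $\mathcal C_j\subseteq M_{r_j}(\mathbb F_q)^s$ of relative distance at least $\delta$. Each has dimension at least
$$\left(\frac\eta2-o(1)\right)\frac{s(r/4)^2}{9E}=\left(\frac\eta{288E}-o(1)\right)sr^2.$$
Pass to a subcode of the larger one so that the dimensions agree, and choose a linear isomorphism $\phi:\mathcal C_1\to\mathcal C_2$. The words
$$\big(\operatorname{diag}(c_i,\phi(c)_i)\big)_{i=1}^s,\qquad c\in\mathcal C_1,$$
form a linear code in $M_r(\mathbb F_q)^s$. Its nonzero words have weight at least $\delta sr_1+\delta sr_2=\delta sr$. Hence
$$\alpha^{\rm lin}_{q,r}(\delta)\ge\frac\eta{288E}\ge\frac\eta{2304(1+L)}.$$

*Case 2: $r<8E$.* Put $Q=q^r$ and $y=\ln(\eta Q)$. By hypothesis, $y\ge\varepsilon\ln Q\ge\varepsilon$. The classical GV bound gives $\mathbb F_Q$-linear Hamming-metric codes of relative distance at least $\delta$ and asymptotic rate at least
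$$R_0=\frac1{\ln Q}\left(\eta\ln(\eta Q)+(1-\eta)\ln\frac{1-\eta}{1-1/Q}\right).$$
Using $\ln z\ge1-1/z$ and $\exp(-y)\ge(2-y)/(2+y)$, we obtain
$$R_0\ge\frac\eta{\ln Q}\big(y-1+\exp(-y)\big)\ge\eta\cdot\frac y{\ln Q}\cdot\frac y{2+y}\ge\frac{\varepsilon^2\eta}3.$$
Apply (3) with $n=1$ and $e=r$. Since $r<64(1+L)$,
$$\alpha^{\rm lin}_{q,r}(\delta)\ge\frac{R_0}r\ge\frac{\varepsilon^2\eta}{192(1+L)}.$$
This proves (1).

Finally, put $m=\max\{1,L-\log_qr\}$. The ratio of the outer terms of (1) is $2304\,\varepsilon^{-2}(1+L)/m$. Since $m\ge1$ and $L\le m+\log_qr$, we have $(1+L)/m\le2+\log_qr$. This is at most $3$ when $r\le q$. If $\eta\le r^{-2}$, then $m\ge L/2$, and again $(1+L)/m\le3$. ∎

We have not optimized the constant. When $r$ has a suitable divisor, the gap reduces to a factor of two.

**Corollary V.5.** Fix $q$. Let $e\to\infty$ through even integers, let $r$ be a multiple of $e$ with $\log r=o(e)$, and put $\eta=e\,q^{-e/2}$. Then
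$$\left(\frac12-o(1)\right)\frac\eta{\log_q(1/\eta)}\le\alpha^{\rm lin}_{q,r}(\delta)\le\alpha_{q,r}(\delta)\le(1+o(1))\frac\eta{\log_q(1/\eta)}.$$
The lower bound is attained by linearized AG codes over $\mathbb F_{q^e}$, viewed over $\mathbb F_q$. If also $r/e\to\infty$, for example if $r=e^2$, then $G_{q,r}(\delta)=o(\alpha^{\rm lin}_{q,r}(\delta))$.

*Proof.* We have $\gamma_e=o(\eta)$. Both $\log_q(1/\eta)$ and $\log_q(1/(r\eta))$ equal $(1+o(1))e/2$. Apply Theorem III.2, and Theorem V.1 using only the component $\mathcal C_0$. The last assertion follows from Proposition II.3. ∎

## VI. Conclusion and further directions

For $q^{-(1-\varepsilon)r}\le\eta\le r^{-2}$, the optimal rate of sum-rank metric codes with square blocks has order $\eta/(1+\log_q(1/\eta))$ over every finite field. In the construction, the logarithm is the degree of an extension field whose curves have enough rational points. Theorem III.2 shows that every code suffers a loss of the same order.

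Three questions remain open.

First, for fixed $q$ and $\eta$ near $1/r$, our bounds still differ by a factor of order $\log r$. For fixed $q$ and $\delta$, they do not decide whether $\alpha_{q,r}(\delta)$ tends to the Singleton bound as $r\to\infty$.

Second, the factor two in Corollary V.5 comes from the square root in the Drinfeld–Vlăduţ bound. Proposition IV.1 shows that Theorem III.1 is sharp at certain finite lengths, but we do not know which constant is correct asymptotically.

Third, our constructions do not exceed the GV bound for small $\delta$, or for moderate $\delta$ over the smallest fields. It would be interesting to know whether $(1-\delta)^2$ is the true limit for large blocks in any of these ranges.
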